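\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{con}{Conjecture}
\newtheorem{qu}{Question}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{alphlem}{Lemma}
\renewcommand{\thealphlem}{\Alph{alphlem}}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rc}{R_{\chi_c}}
\title{\bf Circular Coloring and the Burr--Erd\H{o}s--Lov\'asz Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent The circular chromatic Ramsey number $\Rc(G)$ is the infimum of $\chi_c(H)$ over the graphs $H$ in which every $2$-coloring of the edges yields a monochromatic copy of $G$. We solve the two circular forms of the Burr--Erd\H{o}s--Lov\'asz problem. For every integer $k\geq 4$, the minimum of $\Rc(G)$ is $(k-1)^2$ over the graphs with $\chi(G)=k$, and it is $k(k-1)$ over the graphs with $\chi_c(G)\geq k$. We also study the infimum $R(z)$ of $\Rc(G)$ over the graphs with $\chi_c(G)\geq z$, where $z$ is real. We determine $R(z)$ for all $\frac52<z\leq 3$ and on infinitely many intervals between any two larger consecutive integers. For the remaining $z$ we bound it on both sides by Farey approximations of $(\lceil z\rceil-1)z$.
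\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. We write $G\longrightarrow H$ when there is a homomorphism from $G$ to $H$, that is, a map of the vertices which sends edges to edges. The {\it categorical product} $G\times H$ has vertex set $V(G)\times V(H)$, and two pairs are adjacent when they are adjacent in both coordinates. It admits a homomorphism to each of its factors.

For positive integers $n\geq 2d$, the {\it circular complete graph} $K_{n/d}$ has vertex set $\Z_n$, and two vertices are adjacent when their distance around the cycle $\Z_n$ is at least $d$. We do not require $n$ and $d$ to be coprime. It is known that $K_{n/d}\longrightarrow K_{p/q}$ if and only if $n/d\leq p/q$. For a rational number $r\geq 2$, we write $K_r$ for any of the graphs $K_{n/d}$ with $n/d=r$. The {\it circular chromatic number} $\chi_c(G)$, introduced by Vince \cite{VINCE}, is the least $r$ with $G\longrightarrow K_r$. Equivalently, for a real number $a\geq 2$, we have $\chi_c(G)\leq a$ when $V(G)$ can be mapped to the circle $\mathbb{R}/a\Z$ so that adjacent vertices land at distance at least $1$.

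The {\it fractional chromatic number} satisfies $\chi_f(G)\leq a$ when the independent sets of $G$, the empty set included, can be given non-negative weights of total $a$ so that the sets containing any given vertex have weight exactly $1$. One has $\chi_f(G)\leq\chi_c(G)$ and $\chi(G)=\lceil\chi_c(G)\rceil$. See \cite{HN,ZHS} for these facts.

By a {\it $2$-coloring} of a graph we always mean a coloring of its edges with the colors $1$ and $2$. We denote by $G_1$ and $G_2$ the two spanning subgraphs that it defines. A graph $H$ is {\it Ramsey} for $G$ if every $2$-coloring of $H$ has a monochromatic copy of $G$. Burr, Erd\H{o}s and Lov\'asz \cite{BEL} asked how small the chromatic number of such an $H$ can be when $\chi(G)=k$. They showed that it is at least $(k-1)^2+1$, and conjectured that for every $k$ some $G$ attains this bound. Zhu confirmed the conjecture by means of the following theorem. For recent work on chromatic Ramsey numbers, see \cite{AGL}.

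\begin{alphthm}[\cite{ZHF}]\label{FRAC}
For any graphs $G$ and $H$, $\chi_f(G\times H)=\min\{\chi_f(G),\chi_f(H)\}$.
\end{alphthm}

The corresponding identity for $\chi_c$ is false in general, by Shitov's counterexamples to Hedetniemi's conjecture \cite{SHI}. However, Tardif used odd graph powers and their adjoints to prove it for small values.

\begin{alphthm}[\cite{TA}]\label{MULT}
If $\chi_c(G\times H)<4$, then $\chi_c(G\times H)=\min\{\chi_c(G),\chi_c(H)\}$.
\end{alphthm}

Jao, Tardif, West and Zhu \cite{JTWZ} introduced the circular version of the problem.

\begin{defin}
The {\it circular chromatic Ramsey number} $\Rc(G)$ is the infimum of $\chi_c(H)$ over all graphs $H$ which are Ramsey for $G$. For a real number $z>2$, set
$$R(z)=\inf\{\Rc(G):\chi_c(G)\geq z\}.$$
\end{defin}

They reduced the computation of $\Rc(G)$ to circular complete graphs. We recall the short argument.

\begin{alphlem}[\cite{JTWZ}]\label{RED}
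For a graph $G$ with an edge, $\Rc(G)$ is the infimum of the rational numbers $r$ such that every $2$-coloring of $K_r$ satisfies $G\longrightarrow G_1$ or $G\longrightarrow G_2$.
\end{alphlem}

\begin{proof}
If $H$ is Ramsey for $G$ and $H\longrightarrow K_r$, pull a given $2$-coloring of $K_r$ back to $H$. A monochromatic copy of $G$ in $H$ then maps to $G_1$ or to $G_2$. Conversely, suppose that $r$ has the stated property, and replace each vertex of $K_r$ by a sufficiently large independent set. Given a $2$-coloring of this blow-up, apply the bipartite Ramsey theorem once for each edge of $K_r$. This leaves $|V(G)|$ vertices in each part, such that the color of an edge depends only on the two parts which it joins. Hence the blow-up is Ramsey for $G$, and it maps to $K_r$.
\end{proof}

\begin{alphthm}[\cite{JTWZ}]\label{OLD}
For every integer $k\geq 3$, we have $R(k)\leq k(k-1)$. Moreover, $\Rc(G)=4$ whenever $2<\chi_c(G)\leq\frac52$.
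\end{alphthm}

They also gave lower bounds for $R(z)$ along a sequence of values of $z$ tending to $3$, from which $R(3)=6$ follows. The second assertion of Theorem \ref{OLD} shows that the minimum of $\Rc(G)$ over $3$-chromatic graphs is $4$. As far as we know, neither of these two extremal problems has been solved for any $k\geq 4$, and $R(z)$ has not been determined on the intervals considered below.

In Section 2 we decompose circular complete graphs, and deduce that $R(k)=k(k-1)$ for every integer $k\geq 3$. In Section 3 we prove that for every $k\geq 4$ some $k$-chromatic graph $G$ has $\Rc(G)=(k-1)^2$, which is the least possible value. This strengthens Zhu's theorem: one graph $G$ has Ramsey graphs whose circular chromatic numbers come arbitrarily close to $(k-1)^2$. The same argument determines $R(z)$ on infinitely many intervals, and leads to bounds for all $z>3$. In Section 4 we determine $R(z)$ for $\frac52<z<3$. Section 5 describes what remains open.

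\section{Decompositions of Circular Complete Graphs}

All our lower bounds come from one decomposition. It is of the same kind as the lattice packings of squares in a torus which occur in the study of Shannon capacity \cite{BAU}.

\begin{lem}\label{DEC}
Let $m\geq 2$, $p$ and $q$ be positive integers with $p\geq m(m+1)q-m$. Then $K_{p/q}$ has a $2$-coloring with $\chi_c(G_1),\chi_c(G_2)\leq\frac{p}{mq}$. Consequently, every graph $G$ with $\chi_c(G)>\frac{p}{mq}$ satisfies $\Rc(G)\geq p/q$.
\end{lem}

\begin{proof}
Note that $p\geq m^2q\geq 2mq$. Give an edge color $1$ if its ends are at distance at least $mq$, and color $2$ otherwise. Then $G_1=K_{p/(mq)}$. An edge of $G_2$ has the form $\{x,x+j\}$ with $q\leq j\leq mq-1$, and
$$mq\leq mj\leq m^2q-m\leq p-mq.$$
Thus $x\mapsto mx$ is a homomorphism from $G_2$ to $K_{p/(mq)}$. The coloring pulls back to every $K_r$ with $r\leq p/q$, so the last assertion follows from Lemma \ref{RED}.
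\end{proof}

\begin{defin}
For a real number $z>2$, put $m=\lceil z\rceil-1$ and $\theta=\lceil z\rceil-z$. For $c\geq 1$, set
$$L_c(z)=\sup\Big\{\frac pq:\ p,q\ \mbox{positive integers},\ \frac pq<mz,\ q\theta<c\Big\}.$$
\end{defin}

If $z$ is an integer, then $L_c(z)=z(z-1)$. Otherwise, $L_c(z)$ is the largest fraction below $mz$ whose denominator is less than $c/\theta$. In all cases $L_c(z)\geq m^2$.

\begin{lem}\label{LOW}
For every real number $z>2$, we have $R(z)\geq L_1(z)$.
\end{lem}

\begin{proof}
Let $p/q<mz$ and $q\theta<1$. The second inequality says that $m+1-1/q<z$. Hence $p'=\max\{p,\ m(m+1)q-m\}$ satisfies $\frac{p'}{mq}<z$. By Lemma \ref{DEC}, $R(z)\geq p'/q\geq p/q$.
\end{proof}

This shows that the upper bound in Theorem \ref{OLD} is sharp.

\begin{thm}\label{INT}
For every integer $k\geq 3$, the minimum of $\Rc(G)$ over the graphs $G$ with $\chi_c(G)\geq k$ is $k(k-1)$.
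\end{thm}

\begin{proof}
The lower bound is Lemma \ref{LOW}. For completeness we include the proof of the upper bound. Take a $2$-coloring of the complete graph $K_{k(k-1)}$. If $\chi_f(G_1)<k$, then $G_1$ has an independent set of more than $k-1$ vertices, and so $G_2$ contains $K_k$. Hence each $2$-coloring has a color class with $\chi_f\geq k$. Choose one such class for each $2$-coloring, and let $G$ be their product. Theorem \ref{FRAC} gives $\chi_c(G)\geq\chi_f(G)\geq k$, and Lemma \ref{RED} gives $\Rc(G)\leq k(k-1)$.
\end{proof}

\section{Fractional Colorings}

Counting as in the last proof gives only $R(z)\leq mz$. To go further, we look closely at the fractional colorings of the two color classes.

Throughout this section, $m\geq 2$ is an integer, $a$ is a real number with $m\leq a<m+1$, and
$$\beta=m+1-a.$$
We work in a graph $K_{n/d}$ with $n\geq(2m+1)d$. Integers are used as names for their residues modulo $n$, and intervals consist of integers. The {\it arc starting at $s$} is the set $\{s,s+1,\ldots,s+d-1\}$.

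\begin{lem}\label{ARC}
Suppose that $I\subseteq\Z_n$ contains no clique of $K_{n/d}$ of size $m+1$. Then $I\subseteq[v,v+n-d]$ for some $v$, and $I$ is contained in a union of $m$ pairwise disjoint arcs.
\end{lem}

\begin{proof}
We may assume that $I$ is non-empty. Given $v_0\in I$, let $v_{j+1}$ be the least integer in $I$ which is at least $v_j+d$. If consecutive elements of $I$ always differ by less than $d$, then $v_{j+1}<v_j+2d$ for all $j$. Thus $v_m<v_0+n-d$, and $v_0,\ldots,v_m$ is a clique, which is impossible.

Hence we can choose $v_0$ so that $I\subseteq[v_0,v_0+n-d]$. The $v_j$ in this interval form a clique, so there are at most $m$ of them. The arcs starting at these points are disjoint and cover $I$. Finally, $j<m$ disjoint arcs leave more than $jd$ points in at most $j$ gaps, so another disjoint arc can be added.
\end{proof}

Now fix a $2$-coloring of $K_{n/d}$, and let $c(x)$ be the color of the edge $\{x,x+d\}$. Call a set $U\subseteq\Z_n$ {\it light} if $\chi_f(G_i[U])\leq a$ for $i=1,2$.

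Whenever a light set $U$ is under consideration, we use the following notation. An {\it $i$-set} is an independent set of $G_i[U]$. We fix weights on the $i$-sets, of total $a$, which cover each vertex of $U$ exactly once. All edges inside an $i$-set have color $3-i$, and $a<m+1$, so an $i$-set has no clique of size $m+1$. By Lemma \ref{ARC}, we can fix $m$ disjoint arcs covering each $i$-set. We call them the {\it arcs of} that set.

For integers $x\leq y$, let $W_i(x,y]$ be the weighted sum, over the $i$-sets, of the number of integers in $(x,y]$ at which an arc of the set starts. Thus $W_i$ is non-negative and additive over adjacent intervals, and
\begin{equation}\label{TOT}
W_1(x,x+n]=W_2(x,x+n]=ma.
\end{equation}
If $y\leq x+d$, then each set has at most one arc starting in $(x,y]$.

\begin{defin}
For integers $x<y\leq x+d$, set
$$B(x,y)=\{x+d+jd,\ y-jd:\ j\in\Z,\ 0\leq j\leq n/d-1\}.$$
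The interval $(x,y]$ is {\it $i$-closed} if there is a set $C\subseteq B(x,y)$ such that $C\cup\{y\}$ and $C\cup\{x+d\}$ are cliques of size $m$ in $G_i$, and $|C|=m-1$.
\end{defin}

This notion depends only on the $2$-coloring, and not on $U$ or on the weights.

\begin{lem}\label{CLO}
Let $x<y\leq x+d$, and let $U$ be a light set containing $B(x,y)$.
\begin{enumerate}
\item[{\rm a)}] If some $(3-i)$-set has an arc starting in $(x,y]$ and contains every point of $B(x,y)$ which lies in its arcs, then $(x,y]$ is $i$-closed.
\item[{\rm b)}] If $(x,y]$ is $i$-closed, then the $i$-sets containing both $y$ and $x+d$ have total weight at least $\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
For part (a), let the arcs of the set start at $s_0<s_1<\cdots<s_{m-1}$, where $s_0\in(x,y]$ and $s_{m-1}<s_m=s_0+n$. As $n>2md$, there is an index $h$ with $s_{h+1}-s_h\geq 2d$. For $0\leq j\leq m$, let $v_j$ be the integer in $[s_j,s_j+d-1]$ which is congruent modulo $d$ to $x$ if $j\leq h$, and to $y+n$ if $j>h$. Then $v_0=x+d$ and $v_m=y+n$, and $v_{j+1}-v_j\geq d$ for all $j$.

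Put $C=\{v_1,\ldots,v_{m-1}\}$. Since $y\leq x+d$, both $C\cup\{y\}$ and $C\cup\{x+d\}$ are cliques of $K_{n/d}$. Their vertices lie in $B(x,y)$ and in the arcs of our set, so they belong to that set. Hence all their edges have color $i$.

For part (b), the $i$-sets meeting $C$ have weight $m-1$, and contain neither $y$ nor $x+d$. So the $i$-sets containing $y$ or $x+d$ have weight at most $a-m+1=2-\beta$. Each of these two vertices is covered with weight $1$, and the claim follows.
\end{proof}

We shall use the following observation twice. Consider the sequence $x+d,x+2d,\ldots,x+\ell d$, and count its terms with multiplicity. The intervals $(x+jd-d,x+jd]$ partition $(x,x+\ell d]$. Therefore,
\begin{equation}\label{CNT}
\parbox{0.82\textwidth}{the number of terms in the arc starting at $s$ equals the number of integers in $(x,x+\ell d]$ which are congruent to $s$ modulo $n$.}
\end{equation}

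The next lemma is the main step. It is important that the bound $N$ in it does not depend on $r$.

\begin{lem}\label{KEY}
Let $p/q\geq 2m+1$ be a fraction in lowest terms such that $mqa-p<\beta/5$. There is an integer $N$ with the following property. For every rational number $r>p/q$ and every $2$-coloring of $K_r$, some graph $F$ with at most $N$ vertices and $\chi_f(F)>a$ admits a homomorphism to $G_1$ or to $G_2$.
\end{lem}

\begin{proof}
Put
$$\delta=mqa-p,\qquad S=\lceil 5ma/\beta\rceil,\qquad N=(2S+1)(2p+1).$$
Choose $n$ and $d\geq 2$ with $qn-pd=1$ and $d$ so large that $n/d\leq r$. Note that $p/q<n/d<p+1$. Pull the coloring back to $K_{n/d}$, and suppose, on the contrary, that every set of at most $N$ vertices of this graph is light.

Given a set $A$ of at most $2S+1$ integers, which we call {\it marked}, we use the light set
$$U=\{x+jd:\ x\in A,\ -p\leq j\leq p\}.$$
Let $T(x)$ be the sequence $x,x-d,\ldots,x-(p-1)d$. Since $pd=qn-1$, observation (\ref{CNT}) shows that every arc contains $q$ terms of $T(x)$, except for the arc starting at $x+1$, which contains $q-1$. Hence an $i$-set contains at most $mq$ terms.

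If $T(x)\subseteq U$, then the weighted sum, over the $i$-sets, of the amounts by which they fall short of $mq$ terms is $mqa-p=\delta$. In particular, $\delta\geq 0$. Moreover, the $i$-sets which have an arc starting at $x+1$, or which omit a term of $T(x)$ lying in their arcs, have total weight at most $\delta$.

For marked integers $x<y\leq x+d$ we have $B(x,y)\subseteq T(x+pd)\cup T(y)\subseteq U$. We obtain three facts.
\begin{enumerate}
\item[(i)] If $x$ is marked, then $W_i(x,x+1]\leq\delta$ for $i=1,2$.
\item[(ii)] If $(x,y]$ is not $i$-closed, then $W_{3-i}(x,y]\leq 2\delta$.
\item[(iii)] If $(x,y]$ is $i$-closed and $c(x)=i$, then $W_i(x,y]\geq\beta-\delta$.
\end{enumerate}
Fact (i) was just shown. For (ii), Lemma \ref{CLO}(a) implies that every $(3-i)$-set with an arc starting in $(x,y]$ omits a term of $T(x+pd)$ or of $T(y)$ lying in its arcs. For (iii), Lemma \ref{CLO}(b) provides $i$-sets of total weight at least $\beta$ which contain $y$ and $x+d$. They omit $x$, because $c(x)=i$. In each of them, the arc through $y$ either starts in $(x,y]$ or contains the omitted point $x$. The second case accounts for weight at most $\delta$.

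Mark $x$ and $x+d$. Every set containing $x+d$ has an arc starting in $(x,x+d]$, so $W_i(x,x+d]\geq 1>2\delta$ for $i=1,2$. By (ii), the interval $(x,x+d]$ is $c(x)$-closed. We may therefore define $b(x)$ to be the least $y\in(x,x+d]$ such that $(x,y]$ is $c(x)$-closed. The function $b$ does not depend on the marking.

Whenever $x$, $b(x)-1$ and $b(x)$ are marked, the three facts give
\begin{equation}\label{STEP}
W_{c(x)}(x,b(x)]\geq\beta-\delta>4\delta
\qquad\mbox{and}\qquad
W_{3-c(x)}(x,b(x)]\leq 3\delta.
\end{equation}
For the second inequality, split the interval at $b(x)-1$. Apply (ii) to the first part, if it is non-empty, and (i) to the second part.

Assume first that $c$ is not constant. Then there is an $x$ with $c(x)=1$ and $c(x+1)=2$. Mark the at most six integers needed to apply (\ref{STEP}) at $x$ and at $x+1$. If $b(x)\leq b(x+1)$, then
$$4\delta<W_1(x,b(x)]\leq W_1(x,x+1]+W_1(x+1,b(x+1)]\leq 4\delta.$$
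If $b(x)>b(x+1)$, then
$$4\delta<W_2(x+1,b(x+1)]\leq W_2(x,b(x)]\leq 3\delta.$$
Both are impossible.

So $c$ is constant, say equal to $1$. Put $x_0=0$ and $x_{j+1}=b(x_j)$. Mark $x_0$, and mark $x_j-1$ and $x_j$ for $1\leq j\leq S$. Summing (\ref{STEP}) over the $S$ steps yields
$$W_1(x_0,x_S]-W_2(x_0,x_S]\geq S(\beta-4\delta)>S\beta/5\geq ma.$$
However, (\ref{TOT}) shows that $W_1$ and $W_2$ differ by at most $ma$ on every interval. This contradiction completes the proof.
\end{proof}

\begin{thm}\label{STAIR}
Let $m\geq 2$, and let $p/q\geq 2m+1$ be a fraction in lowest terms with $1\leq m(m+1)q-p\leq m$. If
$$\frac{p}{mq}<z<\frac{5p+m+1}{5mq+1},$$
then $R(z)=p/q$. Moreover, there is a graph $G$ with $\chi(G)=m+1$, $\chi_c(G)>z$ and $\Rc(G)=p/q$.
\end{thm}

\begin{proof}
The hypotheses imply that $m<z<m+1$ and $mqz-p<(m+1-z)/5$. Apply Lemma \ref{KEY} with $a=z$; we may assume that $N\geq m+1$. Let $G$ be the product of all graphs, up to isomorphism, with at most $N$ vertices and with fractional chromatic number greater than $z$.

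By Theorem \ref{FRAC}, $\chi_c(G)\geq\chi_f(G)>z$. As $K_{m+1}$ is one of the factors, $\chi(G)=m+1$. For every rational $r>p/q$ and every $2$-coloring of $K_r$, some factor of $G$ maps to $G_1$ or to $G_2$, and hence so does $G$. By Lemma \ref{RED}, $\Rc(G)\leq p/q$. On the other hand, Lemma \ref{DEC} gives $R(z)\geq p/q$.
\end{proof}

For $m\geq 3$, the theorem applies to all the numbers $m(m+1)-j/q$ with $1\leq j\leq m$ and $q\geq 1$. For instance, $R(z)=9$ on $(3,\frac{49}{16})$, $R(z)=10$ on $(\frac{10}{3},\frac{27}{8})$, and $R(z)=\frac{21}{2}$ on $(\frac72,\frac{109}{31})$. The choice $p=m^2$, $q=1$ answers the question of Burr, Erd\H{o}s and Lov\'asz when the Ramsey graph is measured by its circular chromatic number.

\begin{cor}\label{BELC}
For every integer $k\geq 4$, the minimum of $\Rc(G)$ over the graphs $G$ with $\chi(G)=k$ is $(k-1)^2$.
\end{cor}

\begin{proof}
Put $m=k-1$. Every $k$-chromatic graph has $\chi_c>m$, so Lemma \ref{DEC} with $p=m^2$ and $q=1$ gives the lower bound. Since $m^2\geq 2m+1$, Theorem \ref{STAIR} provides a graph which attains it.
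\end{proof}

Lemma \ref{KEY} is useful when $ma$ is very close to a fraction below it. To treat every $z$, we need a lemma for the opposite situation.

\begin{lem}\label{PAR}
Let $p,q,p',q'$ be positive integers with $p/q\geq 2m+1$, $p'q-q'p=1$ and $ma<p'/q'$. If $K_{p/q}$ has a $2$-coloring with $\chi_f(G_1),\chi_f(G_2)\leq a$, then $q\beta<3$.
\end{lem}

\begin{proof}
We use the notation of this section with $n=p$, $d=q$ and $U=\Z_p$. Fix $x$, and put $i=c(x)$. Consider the sequence $x+q,x+2q,\ldots,x+p'q$. Its last term is congruent to $x+1$, and $p'>p/q$, so it contains $B(x,x+1)$. By (\ref{CNT}), every arc contains $q'$ terms, except for the arc starting at $x+1$, which contains $q'+1$.

Since $p'>mq'a$, some $(3-i)$-set contains at least $mq'+1$ terms. This set has an arc starting at $x+1$, and it contains all the terms which lie in its arcs. By Lemma \ref{CLO}, the $i$-sets containing both $x+1$ and $x+q$ have weight at least $\beta$. None of them contains $x$, because $c(x)=i$.

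For a given set $I$, there are at most $m+(mq-|I|)$ vertices $x$ with $x+1\in I$ and $x\notin I$. Indeed, either $x+1$ starts an arc of $I$, or $x$ is an omitted point of an arc. Summing over all $x$ and both colors, we get
$$p\beta\leq 2\big(ma+mqa-p\big).$$
Now $ma<p'/q'\leq p/q+1/q$, so $ma<p/q+1$ and $mqa-p<1$. Hence $q\beta<2+4q/p<3$.
\end{proof}

\begin{thm}\label{FAREY}
For every real number $z>3$, we have $L_1(z)\leq R(z)\leq L_8(z)$.
\end{thm}

\begin{proof}
The first inequality is Lemma \ref{LOW}. Put $m=\lceil z\rceil-1\geq 3$, and let $r>L_8(z)$ be rational; in particular, $r>m^2$. We claim that every $2$-coloring of $K_r$ has a color class with $\chi_f\geq z$. Given the claim, Theorem \ref{FRAC} and Lemma \ref{RED}, applied to the product of these classes, yield $R(z)\leq r$, as required.

Suppose that the claim fails. Then there is a $2$-coloring with $\chi_f(G_1),\chi_f(G_2)\leq a$ for some $a$ with $m\leq a<z$. Note that $\beta>\theta$. Among the fractions in lowest terms with denominator at most $8/\beta$, let $p/q$ be the largest one below $r$, and let $p'/q'$ be the next one. These are neighbors in a Farey sequence, so
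$$p'q-q'p=1\qquad\mbox{and}\qquad q+q'>8/\beta.$$
Also, $p/q\geq m^2\geq 2m+1$. Since $q'\theta<8$ and $p'/q'\geq r>L_8(z)$, we have $p'/q'\geq mz>ma$.

Pull the coloring back to $K_{p/q}$. Lemma \ref{PAR} gives $q<3/\beta$, and hence $q'>5/\beta$. Consequently,
$$mqa-p<\frac{qp'}{q'}-p=\frac1{q'}<\frac{\beta}{5}.$$
By Lemma \ref{KEY}, a graph with $\chi_f>a$ maps to a color class of $K_r$, which is a contradiction.
\end{proof}

\section{Circular Chromatic Number Below Three}

For $z<3$, Theorem \ref{MULT} allows us to work with circular colorings of the color classes. This leads to a complete answer.

\begin{lem}\label{THREE}
Let $t\geq 2$ be an integer, and let $n/d>6-2/t$. Then every $2$-coloring of $K_{n/d}$ has a color class with $\chi_c\geq 3-\frac1{t+1}$.
\end{lem}

\begin{proof}
Suppose that $\chi_c(G_1),\chi_c(G_2)\leq a$, where $2\leq a<3-\frac1{t+1}$. Put $\beta=3-a>\frac1{t+1}$. Note that $n\geq 5d+1$, and that there is no monochromatic triangle.

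\medskip
\noindent{\it Step 1. The shortest edges have one color.}
In a $2$-coloring of $K_5$ without a monochromatic triangle, every vertex meets two edges of each color. Hence the colors at one vertex are determined by the colors among the other four. So, if one vertex of a labeled $5$-clique is replaced to form another $5$-clique, the pattern of colors does not change.

Start with $(x,x+d,\ldots,x+4d)$, and increase its entries by $1$, one at a time, from the last to the first. All the tuples obtained are cliques. Following the edge between the first two entries, we see that $\{x,x+d\}$, $\{x,x+d+1\}$ and $\{x+1,x+d+1\}$ have the same color. Thus we may assume that all edges $\{x,x+d\}$ and $\{x,x+d+1\}$ have color $2$.

\medskip
\noindent{\it Step 2. A lift of the circular coloring of $G_2$.}
Let $f$ map the vertices to $\mathbb{R}/a\Z$ so that the ends of each edge of $G_2$ are at distance at least $1$. Call two vertices, possibly equal, {\it close} if they have a common neighbor in $G_2$. Their images are then at distance at most $a-2=1-\beta$.

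The vertices $x$ and $x+1$ are close. Hence $f$ lifts to a function $F:\Z\to\mathbb{R}$ with $|F(x+1)-F(x)|\leq 1-\beta$. In the sequence
$$\ldots,\quad F(x+d)-F(x),\quad F(x+d+1)-F(x),\quad F(x+d+1)-F(x+1),\quad\ldots$$
every term has absolute value at least $1$, and consecutive terms differ by less than $1$. So all terms have the same sign. After replacing $f$ by $-f$ if necessary, we have
\begin{equation}\label{UP}
F(x+d)\geq F(x)+1\qquad\mbox{for all }x.
\end{equation}

For $0\leq y\leq d\leq y'\leq 2d$, call $[y,y']$ {\it solid} if every vertex in $[y,d]$ is close to every vertex in $[d,y']$. We claim that
\begin{equation}\label{SOL}
|F(y')-F(y)|\leq 1-\beta\qquad\mbox{whenever $[y,y']$ is solid.}
\end{equation}
Use induction on $y'-y$. Removing one end other than $d$ leaves a solid interval, so $|F(y')-F(y)|\leq 2(1-\beta)$. This difference also lies within $1-\beta$ of a multiple of $a$. Since $3(1-\beta)<a$, that multiple is $0$.

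\medskip
\noindent{\it Step 3. A short partition of $[0,d)$.}
Put $x_0=0$. While $x_i<d$, let $x_{i+1}$ be the least $y\in(x_i,d]$ such that $[y,x_i+d]$ is solid; if there is no such $y$, let $x_{i+1}=d$. The process ends with $x_h=d$ for some $h$. We show that $h\leq t+1$.

Otherwise $x_{t+1}<d$, so $[x_{i+1},x_i+d]$ is solid for $0\leq i\leq t$. In particular, $[x_1,d]$ and $[d,x_t+d]$ are solid. By (\ref{UP}) and (\ref{SOL}), we have $F(x_{i+1})\geq F(x_i)+\beta$ for $1\leq i<t$, and $F(d)\geq F(x_t)+\beta$. Therefore
$$t\beta\leq F(d)-F(x_1)\leq 1-\beta,$$
contrary to $\beta>\frac1{t+1}$.

For each $i<h$, we now choose integers $y_i<y'_i$ with
\begin{equation}\label{PAIR}
x_{i+1}-1\leq y_i\leq d\leq y'_i\leq x_i+d.
\end{equation}
If $x_{i+1}=x_i+1$, take $y_i=x_i$ and $y'_i=x_i+d$, which are adjacent in $K_{n/d}$. Otherwise $[x_{i+1}-1,x_i+d]$ is not solid, and we take $y_i$ and $y'_i$ which are not close.

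\medskip
\noindent{\it Step 4. A lower bound for $\chi_f(G_1)$.}
Define $\pi:\Z\to\Z$ by
$$\pi(y)=\begin{cases}x_i+d&\mbox{if }x_i\leq y<x_{i+1},\\ y+d&\mbox{if }d\leq y<n,\end{cases}
\qquad\pi(y+n)=\pi(y)+n.$$
Then $y<\pi(y)\leq y+d$. A forward orbit of $\pi$ visits each later translate $[jn,jn+d)$ exactly once, and modulo $n$ it leaves this translate for one of $h$ points. Hence there is an increasing sequence $(e_j)_{j\in\Z}$ with $e_{j+1}=\pi(e_j)$ and $e_{j+v}=e_j+un$, where $v\geq 1$ and $1\leq u\leq h$. No step is longer than $d$, so $v/u\geq n/d$.

Call a step {\it special} if it starts in a translate of $[0,d)$. No two special steps are consecutive. Replace the two ends of each special step starting in a translate of $[x_i,x_{i+1})$ by the corresponding translates of $y_i$ and $y'_i$. By (\ref{PAIR}), the sequence remains increasing and periodic, and every step which is not special still has length at least $d$. Each special step now spans a point congruent to $d$ modulo $n$.

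Let $I$ be an independent set of $G_1$. It contains no triangle of $K_{n/d}$. By Lemma \ref{ARC} with $m=2$, the integers representing $I$ lie in the translates, by multiples of $n$, of one interval $[s,s+n-d]$. Such a translate contains both ends of at most one special step.

Suppose that a translate contains three terms of the sequence which belong to $I$. Any two of them are adjacent in $K_{n/d}$, and hence in $G_2$, unless they are the ends of a special step. So they either form a triangle in $G_2$, or provide a common neighbor in $G_2$ for a pair $y_i,y'_i$ which is not close. Both are impossible.

Thus $I$ contains at most $2u$ of the $v$ terms in a period, and so $a\geq\chi_f(G_1)\geq\frac{v}{2u}$. We conclude that
$$6-\frac2t<\frac vu<6-\frac2{t+1}\qquad\mbox{and}\qquad u\leq t+1.$$
The integer $j=6u-v$ satisfies $\frac{2u}{t+1}<j<\frac{2u}{t}\leq 3$. If $j=1$, then $t<2u<t+1$. If $j=2$, then $t<u<t+1$. Neither is possible.
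\end{proof}

\begin{thm}\label{SMALL}
Let $t\geq 2$ be an integer. If $3-\frac1t<z\leq 3-\frac1{t+1}$, then $R(z)=6-\frac2t$.
\end{thm}

\begin{proof}
Lemma \ref{DEC}, with $m=2$, $p=6t-2$ and $q=t$, gives the lower bound. Let $r>6-2/t$ be rational. By Lemma \ref{THREE}, each $2$-coloring of $K_r$ has a color class with $\chi_c\geq z$. By Theorem \ref{MULT}, the product $G$ of these classes also has $\chi_c(G)\geq z$. Lemma \ref{RED} gives $\Rc(G)\leq r$.
\end{proof}

Combining this with Theorems \ref{OLD} and \ref{INT}, we obtain the following.

\begin{cor}
For all $2<z\leq 3$, we have $R(z)=L_1(z)$.
\end{cor}

\section{Concluding Remarks}

Theorem \ref{INT} and Corollary \ref{BELC} settle the two extremal problems with an integer parameter. For a real parameter our answer is incomplete. When $z>3$ is not an integer and lies outside the intervals of Theorem \ref{STAIR}, we have proved only the bounds of Theorem \ref{FAREY}, and these do not always coincide. Every exact value that we know agrees with the lower bound.

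\begin{con}
For every real number $z>2$, we have $R(z)=L_1(z)$.
\end{con}

In the proof of Lemma \ref{THREE}, the rigidity of the triangle-free $2$-colorings of $K_5$ forces all the shortest edges to have one color. For larger $m$, we obtain this conclusion only under the hypothesis of Lemma \ref{KEY}. Removing that hypothesis would be a natural first step toward the conjecture.

The graphs in Theorem \ref{STAIR} are large products. In contrast, Theorem \ref{OLD} shows that for $k=3$ the pentagon already attains the value $(k-1)^2$.

\begin{qu}
For $k\geq 4$, what is the smallest order of a $k$-chromatic graph $G$ with $\Rc(G)=(k-1)^2$?
\end{qu}

\begin{thebibliography}{99}

\bibitem{AGL} M. Axenovich, S. Gaa and D. Liu, Chromatic Ramsey numbers and two-color Tur\'an densities, {\it J. Graph Theory} (2026); arXiv:2409.07535.

\bibitem{BAU} L. D. Baumert, R. J. McEliece, E. Rodemich, H. C. Rumsey, R. Stanley and H. Taylor, A combinatorial packing problem, in {\it Computers in Algebra and Number Theory}, SIAM--AMS Proc. 4 (1971), 97--108.

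\bibitem{BEL} S. A. Burr, P. Erd\H{o}s and L. Lov\'asz, On graphs of Ramsey type, {\it Ars Combin.} 1 (1976), 167--190.

\bibitem{HN} P. Hell and J. Ne\v{s}et\v{r}il, {\it Graphs and Homomorphisms}, Oxford University Press, 2004.

\bibitem{JTWZ} K. F. Jao, C. Tardif, D. B. West and X. Zhu, Circular chromatic Ramsey number, preprint.

\bibitem{SHI} Y. Shitov, Counterexamples to Hedetniemi's conjecture, {\it Ann. of Math.} 190 (2019), 663--667.

\bibitem{TA} C. Tardif, Multiplicative graphs and semi-lattice endomorphisms in the category of graphs, {\it J. Combin. Theory Ser. B} 95 (2005), 338--345.

\bibitem{VINCE} A. Vince, Star chromatic number, {\it J. Graph Theory} 12 (1988), 551--559.

\bibitem{ZHS} X. Zhu, Circular chromatic number: a survey, {\it Discrete Math.} 229 (2001), 371--410.

\bibitem{ZHF} X. Zhu, The fractional version of Hedetniemi's conjecture is true, {\it European J. Combin.} 32 (2011), 1168--1175.

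\end{thebibliography}
\end{document}
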